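# Adversarial Linear Bandits with an Additive Price of Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an $\epsilon$-differentially private algorithm for adversarial linear bandits with an oblivious adversary. Its expected regret over $T$ rounds is $O\big(d\sqrt{T\log T}+(d\log T)^6/\epsilon\big)$ on any compact action set in $\mathbb R^d$, and $O\big(\sqrt{dT\log N}+(d\log T)^7/\epsilon\big)$ on any set of $N$ actions. The leading terms are those of the best non-private algorithms, and the price of privacy is additive, polynomial in the dimension, and polylogarithmic in the horizon. Earlier bounds multiply $\sqrt T$ by $1/\epsilon$ or by $1/\sqrt\epsilon$.

## 1 Introduction

Suppose a navigation service sends $T$ drivers, one after another, across a network of $d$ roads. Traffic changes arbitrarily, and the service learns only the total travel time of each trip. It wants to do nearly as well as the best fixed route. One driver, Bob, stopped at a clinic on his way. His delay affects the routes offered to everyone after him, and he fears that the later drivers could compare their routes and detect the stop. *Can the service protect Bob and still learn as fast as it would without privacy?*

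This is an instance of the adversarial linear bandit problem. In each round a learner picks an action from a set $X\subset\mathbb R^d$ and observes the value of an unknown linear loss at that action. There may be exponentially many actions, as in the example, so useful bounds must be polynomial in $d$. Without privacy, the regret can be made $O(\sqrt{dT\log N})$ for $N$ actions and $O(d\sqrt{T\log T})$ in general [6], and $\Omega(d\sqrt T)$ is unavoidable on some action sets [9].

How much does differential privacy add? If the whole loss vector is revealed, the learner can read the cumulative loss from a private counter. Agarwal and Singh [1] show that this costs an additive $\tilde O(1/\epsilon)$, suppressing the dimension, so privacy is free over long horizons.

Under bandit feedback they obtain only $\tilde O(\sqrt T/\epsilon)$, by perturbing every observation. Asi, Raman and Talwar [3] perturb batches of $1/\epsilon$ observations and get $O(\sqrt{NT/\epsilon})$ for $N$ unstructured actions. Batching is a generic device, so we regard $\mathrm{poly}(d)\sqrt{T/\epsilon}$ as the benchmark for linear losses. Agarwal and Singh close their paper by asking whether $\epsilon$ and $T$ can be separated additively under adversarial bandit feedback, and they list combinatorial bandits as a further open direction. We study their question in its general, linear form:

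> *Is there a private algorithm for adversarial linear bandits whose regret is the non-private bound plus $\mathrm{poly}(d,\log T)/\epsilon$?*

### 1.1 Our Contributions

The answer is yes, even under pure differential privacy.

**Theorem 1.** *Let $X\subset\mathbb R^d$ be compact, $T\ge2$ and $0<\epsilon\le1$. Each of the following bounds on the expected regret against an oblivious adversary is attained by an $\epsilon$-differentially private algorithm:*

1. *$O\big(d\sqrt{T\log T}+(d\log T)^6/\epsilon\big)$;*
2. *$O\big(\sqrt{dT\log N}+(d\log T)^7/\epsilon\big)$, if $|X|=N$;*
3. *$O\big(\sqrt{dT\log N}+d^{11}\log^7T/\epsilon\big)$, if $|X|=N$, using per round $\mathrm{poly}(N,d,\log T)$ real operations and calls to linear or convex quadratic programs of that size.*

In a combinatorial bandit, the actions are $m$-element subsets of $d$ items with losses in $[0,1]$. After rescaling by $m$, part 2 gives regret
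$$O\big(m^{3/2}\sqrt{dT\log(ed/m)}+m(d\log T)^7/\epsilon\big).$$

We do not claim that the exponents in the privacy term are tight. A term of order $d/\epsilon$ is necessary already for stochastic bandits with $d$ arms [5]. Obliviousness is necessary too, since adaptive adversaries can force linear regret when $\epsilon$ is sufficiently far below $1/\sqrt T$ [2].

In letting the noise scale vary, we follow the private packing algorithm of Huang and Zhu [15]. Their gradients vary widely in size, and noise calibrated to a single scale is wasteful. They therefore adapt the step size to the current gradient, and make the noise inversely proportional to the square root of the step size.

Bandit loss estimates also vary widely in size, and they do so direction by direction: they are large wherever the learner explores little. Our scaling resembles a matrix version of their rule. If $A$ is the second moment matrix of the current exploration distribution, our gradient steps have size proportional to $A$, and the noise is proportional to $A^{-1/2}$.

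Two difficulties arise that have no counterpart in packing.

First, a direction that is barely explored now may matter later, and the large noise added in it would then be ruinous. We therefore only ever shrink the region that we explore, and we restart when the best action is about to leave it. This can happen only after some point of the region has recovered from far behind. A second learner profits from that recovery, and its profit pays for the restart.

Second, the noise affects which actions are sampled, and hence the data that the counter later receives. The analysis of Agarwal and Singh needs noise and data to be independent. We feed the same data to two counters. One steers the sampling. The other is used only in rounds whose feedback is discarded, and these rounds cancel the effect of the first counter's current noise on the mean action.

| Reference | Actions | Method | Expected regret |
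|---|---|---|---|
| Bubeck et al. [6] | $N$ points in $\mathbb R^d$ | not private | $O(\sqrt{dT\log N})$ |
| Agarwal and Singh [1] | convex sets | noise on each loss | $\tilde O(\sqrt T/\epsilon)$, suppressing $d$ |
| Asi et al. [3] | $N$ arms | noise on each batch | $O(\sqrt{NT/\epsilon})$ |
| **This paper** | $N$ points in $\mathbb R^d$ | noise shaped by a shrinking region | $O(\sqrt{dT\log N}+(d\log T)^7/\epsilon)$ |

*Table 1: Regret under bandit feedback against an oblivious adversary.*

### 1.2 Related Work

Differential privacy is due to Dwork et al. [10], and private counters to Dwork et al. [11] and Chan et al. [8]. Private adversarial bandits were first studied by Thakurta and Smith [20]. Tossou and Dimitrakakis [21] obtained the rate $\tilde O(\sqrt T/\epsilon)$ for multi-armed bandits independently of [1]. Recent work treats locally private extensive-form bandits [18] and small-loss bounds under full information [17].

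An additive price is known when the rewards follow one fixed linear model. See Hanna et al. [13] for stochastic linear bandits, and Saha et al. [19] and Zhou [22] for adversarial contexts under joint differential privacy. These results do not cover loss vectors that change from round to round.

We borrow several tools. Exponential weights with least-squares loss estimates and an exploration design come from [6, 9]. Shrinking regions and restarts at negative regret come from non-private bandit convex optimization, in the work of Hazan and Li [14] and Bubeck, Lee and Eldan [7]. Padding a counter so that its noise has the same law at all times, and analyzing it as a single draw, is due to Agarwal and Singh [1].

## 2 Model

**Linear bandits.** An adversary fixes linear functions $\ell_1,\dots,\ell_T$ with $|\ell_t|\le1$ on $X$. In round $t$ the learner picks $a_t\in X$ and observes $y_t=\ell_t(a_t)$. Its expected regret is
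$$\mathbf E\sum_t\ell_t(a_t)-\min_{x\in X}\sum_t\ell_t(x).$$

We make two reductions. First, replace $X$ by a maximal $1/T$-separated subset, in the norm whose unit ball is $\mathrm{conv}(X\cup-X)$. Losses are $1$-Lipschitz in this norm, so this costs at most $1$ in regret. Let $N$ be the size of the new set. We may assume $N\ge2$.

Second, pass to the affine hull of $X$, which can only decrease $d$. The losses are now affine, and $K=\mathrm{conv}(X)$ is a full-dimensional polytope. Put
$$n=d+1,\qquad h=\lceil\log_2T\rceil+1.$$
The separated set spans a linear space of dimension at most $n$. The usual volume bound gives $N\le(2T+1)^n$, so $\ln N\le nh$.

To *play a point* $x\in K$ means to draw $a_t$ from a distribution on $X$ with mean $x$. Then $|y_t|\le1$, and $y_t$ has mean $\ell_t(x)$. For a distribution $q$ and a function $f$ we write $q(f)=\mathbf E_{x\sim q}f(x)$.

**Differential privacy.** Two loss sequences are neighbors if they agree in all rounds but one.

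**Definition 2.** *A learner is $\epsilon$-differentially private if, for all neighbors $\ell,\ell'$ and every set $S$ of action sequences,*
$$\Pr_\ell[(a_1,\dots,a_T)\in S]\le e^\epsilon\Pr_{\ell'}[(a_1,\dots,a_T)\in S].$$

## 3 Technical Preliminaries

The lemmas in this section are proved in Appendix A.

### 3.1 Designs

A *design* on a full-dimensional polytope $F$ is a finitely supported distribution $\pi$ on $F$ for which $A=\mathbf E_\pi(1,x)(1,x)^\top$ is invertible. Its *center* is $c=\mathbf E_\pi x$, and its *feature map* is
$$\phi(x)=A^{-1/2}(1,x)\in\mathbb R^n.$$
Thus $\mathbf E_\pi\phi\phi^\top=I$. Every affine function is $f=\langle\theta,\phi\rangle$ for a unique $\theta$, and $\|\theta\|^2=\pi(f^2)$. Unmarked norms are Euclidean.

We use either of two rules to choose a design.

- The *optimal rule* maximizes $\det A$. For this rule let $\kappa=n$ and $\rho=3$, and let $\Psi(F)$ be the maximum.
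- The *spanner rule* takes $\pi$ uniform on points $v_1,\dots,v_n\in F$ such that every $(1,x)$ with $x\in F$ is a combination of the $(1,v_i)$ with coefficients in $[-2,2]$. Such points can be found with $\mathrm{poly}(n)$ linear optimizations over $F$ [4]. For this rule let $\kappa=4n^2$, $\rho=2n$ and $\Psi(F)=\mathrm{vol}(F)$.

**Lemma 3.** *Both rules have the following properties.*

1. *$\|\phi(x)\|^2\le\kappa$ for all $x\in F$.*
2. *If $f$ is affine, $\min_Ff=0$ and $f(c)\ge\rho\Gamma>0$, then $\Psi(F\cap\{f\le\Gamma\})\le\Psi(F)/2$.*
3. *If $F$ contains a translate of $K/T$, then $\Psi(F)\ge T^{-2d}\Psi(K)$.*

### 3.2 Private Counters

A *counter* with scale $b$ receives up to $T$ vectors in $\mathbb R^n$. Whenever a dyadic interval of positions is complete, it records the sum over that interval plus independent $\mathrm{Lap}(b)$ noise in each coordinate. Each input enters at most $h$ records.

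After $s\ge0$ inputs, the counter adds up the at most $h$ records in the dyadic decomposition of $\{1,\dots,s\}$. It then adds fresh Laplace vectors until there are exactly $h$ noise terms, and outputs the result. The output is the exact prefix sum plus a noise vector whose law $\mathcal N$ is the same for every $s$.

**Lemma 4.** *Each coordinate of $Z\sim\mathcal N$ exceeds $16bh$ in absolute value with probability at most $T^{-11}$.*

### 3.3 Full-Information Learners

For a finite nonempty set $Y$ and $\eta>0$, define
$$\Phi(f;Y)=-\frac1\eta\ln\sum_{x\in Y}e^{-\eta f(x)}.$$
This is at most $\min_Yf$. It is $1$-Lipschitz in $f$ for the supremum norm on $Y$, and it does not decrease when $Y$ shrinks.

**Lemma 5.**

1. *If $q\propto e^{-\eta f}$ on $Y$ and $\eta|g|\le1$ on $Y$, then*
$$q(g)-\eta\,q(g^2)\le\Phi(f+g;Y)-\Phi(f;Y).$$
2. *Let $U\subset\mathbb R^n$ be compact and convex, and let $r(u)=\langle Z,u\rangle+\|u\|^2/(2\xi)$ with $\xi>0$. If $u_t$ minimizes $r(u)+\sum_{s<t}\langle g_s,u\rangle$ over $U$, then for every $u\in U$,*
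$$\sum_t\langle g_t,u_t-u\rangle\le\max_Ur-\min_Ur+\xi\sum_t\|g_t\|^2.$$

## 4 Our Algorithm

The algorithm divides time into *epochs*, and epochs into *phases*. It maintains a region $F$, obtained from $K$ by cutting along hyperplanes. It also maintains an affine function $\tilde L$, a private estimate of the cumulative loss of the current epoch. We write
$$\mathrm{gap}(x)=\tilde L(x)-\min_F\tilde L.$$

To *open a phase*, the algorithm computes a design $(\pi,c,\phi)$ on $F$ and stores $H\leftarrow\tilde L$. It also starts two independent counters with scale $b$, called *steering* and *passive*. To *open an epoch*, it sets $F\leftarrow K$ and $\tilde L\leftarrow0$, forgets all cutting hyperplanes, and opens a phase.

---

**Algorithm 1: Private exponential weights on a shrinking region**

**Input:** $X$, $T$, $\epsilon$, a design rule, and a number $\Lambda\in[\ln N,nh]$.

**Parameters:**

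- Phase limit: $J=2nh$.
- Probabilities: $\gamma=\dfrac{\Lambda}{\rho^2\kappa n^3h^4}$, $\ \beta=4\rho\gamma J$, $\ \alpha=\dfrac{1-\beta-\gamma}2$.
- Noise: $b=\dfrac{4h\sqrt{n\kappa}}{\gamma\epsilon}$, $\ B=16bh\sqrt{n\kappa}=\dfrac{64n\kappa h^2}{\gamma\epsilon}$.
- Step sizes: $\eta=\min\Big\{\sqrt{\dfrac\Lambda{nT}},\dfrac1{6B}\Big\}$, $\ \xi=\sqrt{\dfrac{J\kappa\gamma}{nT}}$.
- Thresholds: $\Delta=4\sqrt{\kappa nhJT/\gamma}+3JB$, $\ R=\Lambda/\eta+4JB$, $\ \Gamma=16\Delta+2R/\beta$.

**Assumption:** $T\ge\kappa/\gamma$. Otherwise play a fixed action, which has regret at most $2T\le R$.

Open an epoch. For $t=1,\dots,T$:

1. Let $S$ be the current output of the passive counter. Define distributions on $X\cap F$ by
$$\tilde q_t\propto e^{-\eta\tilde L},\qquad q_t\propto e^{-\eta(H+\langle S,\phi\rangle)}.$$
Let $w_t$ minimize $\langle S,\phi(x)\rangle+\|\phi(x)\|^2/(2\xi)$ over $x\in F$.
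2. Choose a mode and a point $x_t\in F$:
   - *explore*, with probability $\gamma$: draw $x_t\sim\pi$;
   - *learn*, with probability $\alpha$: draw $x_t\sim\tilde q_t$;
   - *correct*, with probability $\alpha$: draw $x_t\sim2q_t-\tilde q_t$, or $x_t\sim q_t$ if that vector has a negative entry;
   - *track*, with probability $\beta$: set $x_t=w_t$.
3. Play $x_t$ and observe $y_t$.
4. Let $M_t=\gamma I+\alpha\,\tilde q_t(\phi\phi^\top)$. Set $g_t=M_t^{-1}\phi(x_t)y_t$ in the explore and learn modes, and $g_t=0$ otherwise. Feed $g_t$ to both counters.
5. Set $\tilde L\leftarrow H+\langle\tilde S,\phi\rangle$, where $\tilde S$ is the new output of the steering counter.
6. *Restart.* If some point of $F$ on a cutting hyperplane has gap at most $3\Delta$, open an epoch.
7. *Cut.* Otherwise, if $\mathrm{gap}(c)>\rho\Gamma$, record the hyperplane $\{\mathrm{gap}=\Gamma\}$, set $F\leftarrow F\cap\{\mathrm{gap}\le\Gamma\}$, and open a phase. As a *safeguard*, open an epoch instead if $X\cap F$ is now empty or this is the $J$-th cut of the epoch.

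---

The probabilities are valid because $\gamma\le\beta\le8/(\rho\kappa nh^2)\le1/4$.

**Step Sizes and Noise Scales:** To see why a fixed scale fails, suppose that we explored all of $K$ at rate $\gamma$. The estimates would have size $1/\gamma$, the noise would have size $1/(\gamma\epsilon)$, and exploration could cost $\gamma T$. The sum of the last two is at least $\sqrt{T/\epsilon}$. In Algorithm 1, $1/\gamma$ is only polynomial in $d\log T$, and the cuts keep exploration cheap. In the original coordinates, the loss estimate is $A^{-1/2}g_t$, the noise is $A^{-1/2}Z$, and $w_t$ moves with step size $\xi A$. Directions in which $F$ is thin thus receive small steps and large noise.

**Two Counters:** The passive counter influences only the correct and track modes, whose feedback is discarded. When $2q_t\ge\tilde q_t$, the learn and correct modes together amount to playing $q_t$. The mean action is then
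$$u_t=\gamma c+\beta w_t+2\alpha\,\mathbf E_{x\sim q_t}x.\tag{1}$$
We take (1) as the definition of $u_t$ in all cases.

**Cuts and Restarts:** Two invariants hold at the start of every round and immediately after every cut:

- **(I1)** Every point of $F$ on a cutting hyperplane has gap greater than $3\Delta$.
- **(I2)** $\mathrm{gap}(c)\le\rho\Gamma$.

Both are trivial in a new epoch, and Steps 6 and 7 test for them. A cut preserves $\min_F\tilde L$, places the new hyperplane at gap $\Gamma>3\Delta$, and leaves only points of gap at most $\Gamma$. So both hold after a cut.

## 5 Regret and Time Complexity

Fix the losses. Let $\mathcal F_t$ be the *steering history* through round $t$. It consists of the modes, the points and actions of the explore and learn rounds, and the steering noise used so far. It determines the regions, the phases and $g_1,\dots,g_t$.

We draw the noise of both counters in advance, separately for each round in which a phase might begin. Since the losses are fixed, **$\mathcal F_T$ is independent of all the passive noise.**

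### 5.1 Accuracy of the Estimates

Using the feature map of round $t$, write $\ell_t=\langle\theta_t,\phi\rangle$ and define $\hat\ell_t=\langle g_t,\phi\rangle$. Both are affine functions on all of $\mathbb R^d$, and $\|\theta_t\|\le1$.

Given $\mathcal F_{t-1}$, the matrix $M_t$ is the expectation of $\phi(x_t)\phi(x_t)^\top$ times the indicator of the explore and learn modes. Hence
$$\mathbf E[g_t\mid\mathcal F_{t-1}]=\theta_t,\qquad\mathbf E[g_tg_t^\top\mid\mathcal F_{t-1}]\preceq M_t^{-1}\preceq I/\gamma.\tag2$$
By Lemma 3(1), we always have
$$\|g_t\|\le\sqrt\kappa/\gamma,\qquad|\hat\ell_t|\le\kappa/\gamma\le B\ \text{ on }F.\tag3$$

Let $\mathcal E_t\in\mathcal F_t$ be the event that the following hold through round $t$:

- every output of a steering counter has noise at most $16bh$ in each coordinate;
- for every interval $I$ of rounds, each coordinate of $\sum_{s\in I}(g_s-\theta_s)$ is at most $4\sqrt{h|I|/\gamma}+11h\sqrt\kappa/\gamma$ in absolute value.

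Let $L_t$ and $\hat L_t$ be the sums of $\ell_s$ and $\hat\ell_s$ over the rounds $s\le t$ of the epoch that contains round $t$. Let $\tilde L_t^-$ and $\tilde L_t$ be the values of $\tilde L$ before and after Step 5 of round $t$.

**Lemma 6.** *We have $\Pr[\mathcal E_T]\ge1-2T^{-8}$. On $\mathcal E_t$, the following hold throughout the region used in round $t$:*
$$|\tilde L_t-\hat L_t|\le JB\le\Delta,\qquad|\tilde L_t^--\hat L_t|\le\Delta,\qquad|\tilde L_t-L_t|\le\Delta.$$

*Proof.* We use Freedman's inequality [12] in the following form. A sum of martingale differences bounded by $a$, with total conditional variance at most $V$, exceeds $\sqrt{2Vu}+2au/3$ in absolute value with probability at most $2e^{-u}$.

By (2) and (3), we may take $a=2\sqrt\kappa/\gamma$, $V=|I|/\gamma$ and $u=8h$. So the second condition fails for a given interval and coordinate with probability at most $T^{-11}$. By Lemma 4, the same is true of the first condition for a given starting round, position and coordinate. Each condition has at most $nT^2\le T^3$ cases, which proves the probability bound.

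A noise vector $Z$ with coordinates bounded by $16bh$ satisfies
$$|\langle Z,\phi\rangle|\le16bh\sqrt{n\kappa}=B\quad\text{on the region of its phase.}\tag4$$
The regions of an epoch are nested, so (4) remains valid on all later regions of that epoch. There are at most $J$ phases, which gives the first inequality. The second follows in the same way, with an extra $B$ from (3).

For the third, consider a phase that has lasted $\tau$ rounds. On its region, it contributes at most
$$\sqrt{n\kappa}\,\big(4\sqrt{h\tau/\gamma}+11h\sqrt\kappa/\gamma\big)\le4\sqrt{\kappa nh\tau/\gamma}+B$$
to $|\hat L_t-L_t|$. By Cauchy–Schwarz, these terms sum to at most $4\sqrt{\kappa nhJT/\gamma}+JB$. Adding the first inequality completes the proof. ∎

### 5.2 Localization

The estimates are accurate only on $F$. Invariant (I1) lets us draw conclusions about all of $K$.

**Lemma 7.** *Suppose $(F,\tilde L)$ satisfies (I1), and $f$ is affine with $|f-\tilde L|\le\Delta$ on $F$. Then every $x\in K$ with $f(x)\le\min_Ff+\Delta$ lies in $F$.*

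*Proof.* Suppose $x\notin F$, and walk along the segment to $x$ from a minimizer of $f$ over $F$. The segment stays in $K$, so its last point $z$ in $F$ lies on a cutting hyperplane. Since $f$ is affine, $f(z)\le\min_Ff+\Delta$. Hence $\mathrm{gap}(z)\le3\Delta$, contradicting (I1). ∎

**Lemma 8.** *On $\mathcal E_t$:*

1. *the region used in round $t$ contains every minimizer of $\hat L_t$ over $K$;*
2. *every region created by the end of round $t$ contains a translate of $K/T$, and the safeguard has not been used.*

*Proof.* For part 1, apply Lemma 7 at the start of round $t$ with $f=\hat L_t$. Lemma 6 supplies the hypothesis.

For part 2, the region $K$ contains such a translate by convexity. Suppose the $j$-th cut of an epoch is made in round $s\le t$ and produces $F'$. Let $x^\circ\in X$ minimize $L_s$ over $K$. As $L_s$ varies by at most $2T$ on $K$, it is at most $L_s(x^\circ)+2$ on the set $x^\circ+(K-x^\circ)/T$.

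Since $\Delta\ge2$, Lemma 7 applied to $(F',\tilde L_s)$ and $f=L_s$ shows that $F'$ contains this set. In particular $x^\circ\in X\cap F'$. Lemma 3 now gives
$$T^{-2d}\Psi(K)\le\Psi(F')\le2^{-j}\Psi(K),$$
so $j\le2d\log_2T<J$. ∎

### 5.3 No-regret Lemma

We next consider a proxy whose passive noise is constant within each phase. Let $Z'_1,\dots,Z'_T\sim\mathcal N$ be independent of each other and of the algorithm. If round $t$ belongs to a phase that began in round $s$, define $q'_t,w'_t,u'_t$ like $q_t,w_t,u_t$, with the noise in $S$ replaced by $Z'_s$. The proxy is used only in the analysis.

Let $\mathcal E'$ be the event that all coordinates of all $Z'_s$ are at most $16bh$ in absolute value. By Lemma 4, $\Pr[\mathcal E']\ge1-T^{-9}$. Put
$$V_t=\beta\xi\|g_t\|^2+2\alpha\eta\,q'_t(\hat\ell_t^{\,2}).$$

**Lemma 9.** *On $\mathcal E_T\cap\mathcal E'$, every epoch satisfies*
$$\sum_t\big(\hat\ell_t(u'_t)-V_t\big)-\min_{x\in K}\sum_t\hat\ell_t(x)\le\begin{cases}0&\text{if it ends with a restart in Step 6,}\\9\beta\Delta+2R&\text{otherwise,}\end{cases}$$
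*where the sums range over the rounds of the epoch.*

*Proof.* Let the epoch have $k\le J$ phases. Phase $j$ has region $F_j$, center $c_j$ and last round $t_j$. Let $G_j$ be the sum of $\hat\ell_t$ over phase $j$. Put $m_j=\min_K\hat L_{t_j}$ and $m_0=0$.

Choose $z_j\in X$ attaining $m_j$. By Lemma 8(1), $z_j\in F_j$, so $m_j$ is also the minimum over $F_j$. We bound the three parts of (1) separately.

*Exploration.* Invariant (I2) at the start of round $t_j$, together with Lemma 6, gives
$$\hat L_{t_j}(c_j)\le m_j+\rho\Gamma+2\Delta\le m_j+2\rho\Gamma.$$
The earlier phases contribute at least $m_{j-1}$ to the left side. Hence $G_j(c_j)\le m_j-m_{j-1}+2\rho\Gamma$, and
$$\sum_jG_j(c_j)\le m_k+2\rho J\Gamma.\tag5$$

*Exponential weights.* Let $Y_j=X\cap F_j$, $H_1=0$ and $H_{j+1}=\tilde L_{t_j}$. Thus $H_j$ is the function stored in phase $j$. Let $\zeta_j$ be the affine function contributed by the proxy noise of that phase. By (4), both $|\zeta_j|$ and $|H_{j+1}-H_j-G_j|$ are at most $B$ on $F_j$.

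By (3) and $\eta\le1/(6B)$, Lemma 5(1) applies in every round. Summing it over phase $j$ gives
$$\begin{aligned}\sum_{t\text{ in phase }j}\big(q'_t(\hat\ell_t)-\eta\,q'_t(\hat\ell_t^{\,2})\big)&\le\Phi(H_j+\zeta_j+G_j;Y_j)-\Phi(H_j+\zeta_j;Y_j)\\&\le\Phi(H_{j+1};Y_j)-\Phi(H_j;Y_j)+3B.\end{aligned}$$
These bounds telescope because $\Phi(H_{j+1};Y_j)\le\Phi(H_{j+1};Y_{j+1})$ for $j<k$. At the two ends,
$$\Phi(H_1;Y_1)=-\frac{\ln N}\eta,\qquad\Phi(H_{k+1};Y_k)\le\tilde L_{t_k}(z_k)\le m_k+JB.$$
Therefore
$$\sum_t\big(q'_t(\hat\ell_t)-\eta\,q'_t(\hat\ell_t^{\,2})\big)\le m_k+R.\tag6$$

*Tracking.* Apply Lemma 5(2) to each phase, with $U=\phi(F_j)$. The regularizer varies by at most $2B+\kappa/(2\xi)$ on $U$, and $J$ times this amount is at most $\Delta$. So
$$\sum_t\big(\hat\ell_t(w'_t)-\xi\|g_t\|^2\big)\le\sum_j\min_{F_j}G_j+\Delta.\tag7$$
Comparing with $z_k$ in every phase shows that $\sum_j\min_{F_j}G_j\le m_k$.

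If the epoch ends with a restart, there is a better comparison. Step 6 found a point $z\in F_k$ of gap at most $3\Delta$ on the hyperplane recorded at the end of some phase $i<k$. Its gap at that earlier time was exactly $\Gamma$. By Lemma 6,
$$\hat L_{t_k}(z)\le m_k+5\Delta,\qquad\hat L_{t_i}(z)\ge m_i+\Gamma-2\Delta.$$
Compare with $z_i$ in phases $1,\dots,i$, and with $z$ afterwards. Both choices are feasible because the regions are nested. Thus
$$\sum_j\min_{F_j}G_j\le m_i+\hat L_{t_k}(z)-\hat L_{t_i}(z)\le m_k-(\Gamma-7\Delta).\tag8$$

*Combining the bounds.* Add (5), (6) and (7) with weights $\gamma$, $2\alpha$ and $\beta$, which sum to $1$. We have
$$2\rho\gamma J\Gamma=\beta\Gamma/2=8\beta\Delta+R.$$
So the left side of the lemma is at most $\beta\Gamma/2+R+\beta\Delta=9\beta\Delta+2R$. After a restart, (8) lowers this bound by $\beta(\Gamma-7\Delta)=9\beta\Delta+2R$. ∎

### 5.4 Expected Regret

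Let $x^*$ be a best fixed action. Let $\chi_t$ be the indicator of $\mathcal E_{t-1}$, with $\chi_1=1$.

Suppose $\chi_t=1$ and the passive noise in round $t$ has coordinates bounded by $16bh$. By (4), the functions that define $q_t$ and $\tilde q_t$ differ by at most $2B$ on $F$. Since $e^{4\eta B}\le e^{2/3}<2$,
$$\tilde q_t/2\le q_t\le2\tilde q_t.\tag9$$
The mean action is then $u_t$. The supposition fails with probability $O(T^{-8})$ in each round. So the expected regret is at most
$$\sum_t\mathbf E\big[\chi_t(\ell_t(u_t)-\ell_t(x^*))\big]+O(1).$$

Given $\mathcal F_T$, the passive noise in round $t$ and its proxy both have law $\mathcal N$. We may therefore replace $u_t$ by $u'_t$ in each term.

Next, $\chi_t$ and $u'_t$ are determined by $\mathcal F_{t-1}$ and the proxy noise, and (2) remains true after conditioning on that noise. We may therefore also replace $\ell_t$ by $\hat\ell_t$. The expected regret is at most $\mathbf EW+O(1)$, where
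$$W=\sum_t\chi_t\big(\hat\ell_t(u'_t)-\hat\ell_t(x^*)\big).$$

When $\chi_t=1$, the region contains a translate of $K/T$ by Lemma 8(2). By (3), $\hat\ell_t$ then varies by at most $2T\kappa/\gamma\le2T^2$ on $K$. Hence $|W|\le2T^3$ always, and the complement of $\mathcal E_T\cap\mathcal E'$ contributes $O(1)$ to $\mathbf EW$.

On $\mathcal E_T\cap\mathcal E'$ the safeguard is never used, so every epoch except possibly the last ends with a restart. Lemma 9 gives
$$W\le9\beta\Delta+2R+\sum_tV_t.$$

It remains to bound the variance terms. By (2), $\mathbf E\|g_t\|^2\le n/\gamma$. On $\mathcal E_{t-1}\cap\mathcal E'$, inequality (9) also holds for $q'_t$. On this event, the expectation of $q'_t(\hat\ell_t^{\,2})$ given $\mathcal F_{t-1}$ and the proxy noise is at most
$$q'_t(\phi^\top M_t^{-1}\phi)\le2\,\mathrm{tr}\big(M_t^{-1}\tilde q_t(\phi\phi^\top)\big)\le2n/\alpha.$$
Since $V_t\ge0$ and $\mathcal E_T\subseteq\mathcal E_{t-1}$,
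$$\sum_t\mathbf E\big[\mathbf 1_{\mathcal E_T\cap\mathcal E'}V_t\big]\le\beta\xi nT/\gamma+4\eta nT\le\beta\Delta+4R.$$

The expected regret is thus at most $10\beta\Delta+6R+O(1)$. The parameters satisfy
$$\beta\Delta\le16\sqrt{8nT\Lambda}+JB,\qquad R\le\sqrt{nT\Lambda}+7JB,\qquad JB=\frac{128\rho^2\kappa^2n^5h^7}{\Lambda\epsilon}.$$
We conclude that the expected regret is
$$O\Big(\sqrt{nT\Lambda}+\frac{\rho^2\kappa^2n^5h^7}{\Lambda\epsilon}\Big).$$

The optimal rule gives the bound in Theorem 1(1) with $\Lambda=nh$, and the bound in Theorem 1(2) with $\Lambda=\ln N$. The spanner rule with $\Lambda=\ln N$ gives the bound in Theorem 1(3).

### 5.5 Time Complexity

Consider the spanner rule and an explicitly listed action set. The separated subset of Section 2 can be chosen greedily with $O(N^2)$ linear programs.

A region is described by $N$ convex weights and at most $J$ further inequalities. Opening a phase takes $\mathrm{poly}(n)$ linear programs over this description. Steps 6 and 7 take $O(J)$ linear programs, computing $w_t$ takes one convex quadratic program, and playing a point takes one linear program. The remaining work in a round is $\mathrm{poly}(N,d,\log T)$ real operations. We make no claim about the running time of the optimal rule.

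## 6 Privacy

**Lemma 10.** *Algorithm 1 is $\epsilon$-differentially private.*

*Proof.* Let two loss sequences differ only in round $\tau$. Fix the modes, the padding noise, and the uniform random variables used to sample points and actions. None of these depends on the losses.

Let the *transcript* be the list of all noisy records of all counters, in order of creation. The transcript before round $t$ determines the phase, the region, $\phi$, $M_t$, $x_t$ and $a_t$. It also determines which records will be created in round $t$. The actions are thus a function of the transcript, and it suffices to compare its densities under the two sequences.

By the chain rule, the density of a transcript is a product of Laplace densities, one for each coordinate of each record. Each is centered at the corresponding exact sum of the vectors $g_t$.

Fix a transcript. For $t\ne\tau$, the vector $g_t$ is the same under both sequences, because $a_t$ and $\ell_t$ are the same. The bound (3) holds for every transcript, so the two values of $g_\tau$ differ by at most $2\sqrt{n\kappa}/\gamma$ in $\ell_1$ norm. This vector enters at most $h$ records in each of two counters. The ratio of the densities is therefore at most
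$$\exp\Big(2h\cdot\frac{2\sqrt{n\kappa}}{\gamma b}\Big)=e^\epsilon.$$
Averaging over the fixed randomness proves the lemma. ∎

Together with Section 5, this proves Theorem 1.

## Appendix A: Missing Proofs in the Technical Preliminaries

### A.1 Proof of Lemma 3

*Optimal rule.* A finitely supported maximizer exists by compactness and Carathéodory's theorem. Part 1 is the Kiefer–Wolfowitz theorem [16]: a design that maximizes $\det A$ satisfies $(1,x)^\top A^{-1}(1,x)\le n$ on $F$.

For part 2, write $f=\langle\theta,\phi\rangle$. Then $\|\theta\|^2=\pi(f^2)\ge f(c)^2\ge9\Gamma^2$. Let $\pi'$ be any design on $F\cap\{f\le\Gamma\}$, and put $M=\pi'(\phi\phi^\top)$, still using the features of $\pi$.

Part 1 gives $\mathrm{tr}\,M\le n$. Since $0\le f\le\Gamma$ on the support of $\pi'$, we also have $\theta^\top M\theta\le\Gamma^2$. So the least eigenvalue of $M$ is at most $1/9$. The AM–GM inequality for the other eigenvalues gives
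$$\det M\le\frac19\Big(\frac n{n-1}\Big)^{n-1}\le\frac e9<\frac12.$$
The second moment matrix of $\pi'$ has determinant $\det M\cdot\Psi(F)$, which proves part 2.

For part 3, note that $\Psi$ is monotone under inclusion. The map $(1,x)\mapsto(1,v+x/T)$ extends to a linear map of determinant $T^{-d}$. Hence $\Psi(v+K/T)=T^{-2d}\Psi(K)$.

*Spanner rule.* If $(1,x)=\sum_i\lambda_i(1,v_i)$, then $\|\phi(x)\|^2=n\|\lambda\|^2\le4n^2$. This is part 1.

For part 2, let $w$ maximize $f$ on $F$, so that $f(w)\ge2n\Gamma$. On the set $w+(1-\frac1{2n})(F-w)\subseteq F$ we have $f\ge f(w)/(2n)\ge\Gamma$. This set has at least $(1-\frac1{2n})^d\ge\frac12$ of the volume of $F$. Since $f$ is not constant, the set meets $\{f\le\Gamma\}$ in volume zero.

Part 3 holds because $\mathrm{vol}(K/T)=T^{-d}\,\mathrm{vol}(K)$. ∎

### A.2 Proof of Lemma 4

A coordinate $z$ is a sum of $h$ independent $\mathrm{Lap}(b)$ variables, so $\mathbf Ee^{z/(2b)}=(4/3)^h$. Markov's inequality, symmetry and $2^h\ge2T$ give
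$$\Pr[|z|>16bh]\le2(4/3)^he^{-8h}\le2\cdot2^{-11h}\le T^{-11}.\qquad∎$$

### A.3 Proof of Lemma 5

For part 1, the right side equals $-\eta^{-1}\ln q(e^{-\eta g})$. Apply $e^{-z}\le1-z+z^2$ for $|z|\le1$, and then $\ln(1+z)\le z$.

For part 2, induction on the number of rounds gives the be-the-leader inequality
$$r(u_1)+\sum_t\langle g_t,u_{t+1}\rangle\le r(u)+\sum_t\langle g_t,u\rangle\qquad\text{for all }u\in U.$$
The point $u_t$ is the Euclidean projection of $-\xi(Z+\sum_{s<t}g_s)$ onto $U$. Projections are nonexpansive, so $\langle g_t,u_t-u_{t+1}\rangle\le\xi\|g_t\|^2$. Adding these bounds to the displayed inequality proves the claim. ∎
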